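# Local points on modular varieties of $\mathcal D$-elliptic sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local fields over which a modular variety of $\mathcal D$-elliptic sheaves has a rational point. The global function field, the degree of the division algebra and its invariants at the finite places are arbitrary. We also treat level structures, and show that the field of moduli of a $\mathcal D$-elliptic sheaf is always a field of definition.

## 1. Introduction

This paper decides when a modular variety of $\mathcal D$-elliptic sheaves, of any dimension, has a point over a given local field. We begin with the notation needed to state the answer.

Let $C$ be a smooth, projective, geometrically connected curve over $\mathbb F_q$, with function field $F$. Fix a place $\infty$, and let $A\subset F$ be the ring of functions with no pole outside $\infty$. A place $x\ne\infty$ is called finite, and $\mathfrak p_x\subset A$ is its prime ideal. Let $D$ be a central division algebra of dimension $d^2>1$ over $F$, split at $\infty$, and let $\mathcal D$ be a sheaf of maximal orders in $D$. Write $m_x$ for the order of $\operatorname{inv}_xD\in\mathbb Q/\mathbb Z$, and $R$ for the set of places with $m_x>1$. The $\mathcal D$-elliptic sheaves of Laumon, Rapoport and Stuhler [LRS] have a coarse moduli scheme $X^{\mathcal D}$, projective of dimension $d-1$ over $F$.

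**Main Theorem.** *Let $K$ be a finite extension of $F_v$, with ramification index $e$ and residue degree $f$.*

1. *Let $v\neq\infty$. Then $X^{\mathcal D}(K)\ne\emptyset$ if and only if $m_v\mid ef$ and there is a finite extension $E=F(\pi)$ such that $h=d/[E:F]$ is an integer and:*
   - (W1) *$\pi$ is integral over $A$, and $\mathrm{Nr}_{E/F}(\pi)^h$ generates $\mathfrak p_v^f$;*
   - (W2) *$E$ has only one place over $\infty$;*
   - (W3) *for every place $w$ of $E$ over a finite place $x$,*
$$h\,[E_w:F_x]\operatorname{inv}_xD\equiv \frac hf\operatorname{ord}_x\mathrm{Nr}_{E_w/F_x}(\pi)\pmod{\mathbb Z}.$$
2. *Let $v=\infty$. Then $X^{\mathcal D}(K)\neq\emptyset$ if and only if $ef\ge d/s$, where $s$ is the largest divisor of $d$ such that $\gcd(s,\deg x)$ divides $d/m_x$ for all $x\in R$.*

Only finitely many $\pi$ have to be tested in (1). We prove (1) with arbitrary level away from $v$ (Theorem 3.2), and (2) with arbitrary level (Theorem 5.1). Theorem 4.1 treats parahoric level at a finite place $v\notin R$. Together these cover all places for the analogues of the Shimura curves of square-free Eichler level. Other levels at $v$ itself are not treated.

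For $d=2$ and $A=\mathbb F_q[T]$, the Main Theorem is due to Papikian [P1, Thms. 3.1, 4.1, 5.10], who followed the work of Jordan and Livné [JL] on Shimura curves. The lack of a version in higher dimension is pointed out in [AKP] and [AHKP]. At the bad places, [P1] relies on uniformization by Drinfeld's half-plane. Jordan, Livné and Varshavsky [JLV] studied local points on uniformized varieties of higher dimension. At a finite place, however, the uniformization of $X^{\mathcal D}$ in [H] requires $\operatorname{inv}_vD=1/d$.

We use no uniformization. There are three main steps. A line attached to the pole shows that every point of the coarse moduli scheme comes from a sheaf over the same field (Theorem 2.2). At a finite place, a lattice generated by one vector shows that every isogeny class over the residue field has a member which lifts to $K$, provided $K$ splits $D$. At $\infty$, the action of inertia bounds the number of critical indices.

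In §6 we take $A=\mathbb F_q[T]$. We make the criterion explicit at the ramified places when $d$ is prime, and compute the index of $X^{\mathcal D}$ over every $F_v$. We also show that $D$ and $D^{\mathrm{op}}$ can give different answers, so the integers $m_x$ do not determine the local points.

## 2. Preliminaries

### 2.1. Notation

Let $p$ be the characteristic and $\delta=\deg\infty$. For a place $x$, let $\mathcal O_x$, $\varpi_x$ and $\mathbb F_x$ be the ring of integers, a uniformizer and the residue field of $F_x$. Put $q_x=\#\mathbb F_x$, and let $D_x$, $\mathcal D_x$ be the completions of $D$, $\mathcal D$. We regard the residue field of a local field as a subfield.

Invariants are normalized as follows. The algebra generated by the unramified extension of degree $m$ and an element $\Pi$ with $\Pi^m=\varpi_x$ and $\Pi a\Pi^{-1}=\mathrm{Frob}(a)$ has invariant $1/m$. Since $D$ is a division algebra and its invariants have sum zero,
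$$\operatorname{lcm}\{m_x: x\ne v\}=d\quad\text{for every place }v.\tag{2.1}$$

Throughout, $K,v,e,f$ are as in the Main Theorem, and $K/F_v$ may be inseparable. Let $k$ be the residue field of $K$, and $n=[k:\mathbb F_q]=f\deg v$. Let $I_K\subset G_K$ be the inertia group and the absolute Galois group. The normalized valuation $\operatorname{ord}_K$ is extended to $K^{\mathrm{sep}}$. For $a\in\mathbb Z_{(p)}$, let $\theta_a:I_K\to\bar k^\times$ be the character giving the action on $\{\operatorname{ord}_K\ge a\}/\{\operatorname{ord}_K>a\}$. The map $a\mapsto\theta_a$ is a homomorphism with kernel $\mathbb Z$.

### 2.2. Hereditary orders

Let $H$ be a hereditary order in a central simple $F_v$-algebra. We use the following facts; see [Re, §39] and [Sp, §§2.2–2.3]. The order $H_k=H\otimes_{\mathbb F_v}k$ over $k[[\varpi_v]]$ is hereditary, so $H_k$-lattices are projective. If $\varepsilon\in H_k$ is a primitive idempotent, the submodules of $\varepsilon H_k$ are totally ordered by inclusion.

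Suppose $v\notin R$, and fix a primitive idempotent $\varepsilon_v$ in $\mathcal D_v\cong M_d(\mathcal O_v)$. Then $M\mapsto M\varepsilon_v$ is the Morita equivalence from right $\mathcal D_v$-modules to $\mathcal O_v$-modules.

A *periodic chain* of period $r$ is a sequence of modules $\cdots\to M_i\to M_{i+1}\to\cdots$ with $M_{i+r}=M_i\otimes\varpi_v^{-1}\mathcal O_v$, in which $r$ consecutive arrows compose to the natural map. Periodic chains of $\mathcal D_v$-modules are the modules over a hereditary order, namely the matrices in $M_r(\mathcal D_v)$ that are triangular modulo $\varpi_v$. A periodic chain of lines over $k$ has at least one zero arrow. It is therefore determined up to isomorphism by the positions of its zero arrows.

### 2.3. $\mathcal D$-elliptic sheaves

Let $S$ be a scheme over $C$. Write ${}^\tau$ for pull-back by $\mathrm{id}\times\mathrm{Frob}_S$ on $C\times_{\mathbb F_q}S$. A *$\mathcal D$-elliptic sheaf* $\mathbb E$ over $S$ consists of vector bundles $\mathcal E_i$ $(i\in\mathbb Z)$ of rank $d^2$ on $C\times S$ with a right $\mathcal D$-action, and commuting $\mathcal D$-linear injections
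$$j_i:\mathcal E_i\to\mathcal E_{i+1},\qquad t_i:{}^\tau\mathcal E_i\to\mathcal E_{i+1},$$
such that:

- the maps $j$ identify $\mathcal E_{i+d\delta}$ with $\mathcal E_i(\infty)$;
- $\operatorname{coker}j_i$ is locally free of rank $d$ over $S$;
- $\operatorname{coker}t_i$ is a locally free module of rank $d$ on the graph of $S\to C$.

In moduli problems the indices are shifted so that $0\le\chi(\mathcal E_0)<d$. Let $I\subset C-\infty$ be a non-empty finite subscheme. Over $F$, the sheaves with level-$I$ structure have a fine moduli scheme $X_I$, smooth and projective of dimension $d-1$ [LRS, §§4–6]; see also [Sp, §4]. For an open subgroup $U\subset\prod_{x\neq\infty}\mathcal D_x^\times$, put $X_U=X_I/U$ with $I$ sufficiently large. The full group gives $X^{\mathcal D}$.

Let $L$ be a field, and let $\mathcal G$ be a vector bundle with $\mathcal D$-action on $C_L$. Suppose a $\mathcal D$-linear isomorphism ${}^\tau\mathcal G\to\mathcal G$ is given near a place $x$, and write $\tau$ for the associated semilinear map. By Lang's theorem, the $\tau$-invariants in the completion of $\mathcal G_{L^{\mathrm{sep}}}$ along $x$ form a $\mathcal D_x$-lattice $T_x(\mathcal G)$, whose $\mathcal O_x$-rank is the rank of $\mathcal G$. A simple $D_x$-module has dimension $dm_x$. So if such an isomorphism is given at all finite places with at most one exception, (2.1) yields
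$$d^2\mid\operatorname{rank}\mathcal G.\tag{2.2}$$

Let $\mathbb E$ be defined over $L$, and let $x$ be a finite place other than the image of $\operatorname{Spec}L$. Then $T_x(\mathbb E)=T_x(\mathcal E_0)$ is free of rank one over the maximal order $\mathcal D_x$. It gives a representation $\rho_x:G_L\to\mathcal D_x^\times$. Any other $G_L$-stable $\mathcal D_x$-lattice in $T_x(\mathbb E)\otimes F_x$ comes from a modification of $\mathbb E$ at $x$, which is again a $\mathcal D$-elliptic sheaf over $L$.

The common generic fibre $V$ of the $\mathcal E_i$ carries commuting actions of $D$ and $\tau$. We also put
$$\ell(\mathbb E)=H^0(\operatorname{coker}j_0)\,\varepsilon_\infty .$$
This is a one-dimensional $L$-vector space, functorial in $\mathbb E$ and compatible with extension of $L$.

**Lemma 2.1.** *The only subspaces of $V$ stable under $D$ and $\tau$ are $0$ and $V$. The ring $\operatorname{End}(\mathbb E)$ is a finite field, and hence acts faithfully on $\ell(\mathbb E)$.*

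*Proof.* Let $W$ be a stable subspace. Near a finite place where $t$ is an isomorphism, it restricts to an isomorphism on the subbundle $W\cap\mathcal E_0$, as one sees from determinants. So (2.2) gives the first claim. It follows that $\operatorname{End}(\mathbb E)$ has no zero divisors.

Apply $\tau$ to a shortest $L$-linear relation among endomorphisms of $\mathbb E$, normalized to have one coefficient equal to $1$. This shows that all its coefficients lie in $\mathbb F_q$. Since $\operatorname{End}(\mathcal E_0)$ has finite dimension over $L$, the ring $\operatorname{End}(\mathbb E)$ is finite. By Wedderburn's theorem it is a field. ∎

### 2.4. Fields of definition

Papikian [P2, §6] proved that a field of moduli is a field of definition exactly when it splits $D$, and that this always happens if $\gcd(d,q^d-1)=1$. No hypothesis is needed.

**Theorem 2.2.** *Let $L$ be any field containing $F$. Every point of $X_U(L)$ comes from a $\mathcal D$-elliptic sheaf over $L$. More precisely, $X_U(L)\neq\emptyset$ if and only if there is an $\mathbb E$ over $L$ for which the image of $(\rho_x)_x$ is conjugate in $\prod_{x\ne\infty} D_x^\times$ to a subgroup of $U$. In that case $L$ splits $D$.*

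*Proof.* Let $\xi\in X_U(L)$. By Lemma 2.1, the stabilizers for $X_I\to X_U$ have order prime to $p$. Hence the points of $X_I$ over $\xi$ are defined over $L^{\mathrm{sep}}$, as in [AHKP, §3]. Indeed, over $L^{\mathrm{sep}}$ the completed local ring at $\xi$ is the ring of invariants of a stabilizer, and by averaging it surjects onto the residue field upstairs.

So $\xi$ is given by a sheaf $\mathbb E$ over $L^{\mathrm{sep}}$ with a $U$-orbit $\eta$ of level structures, and $(\mathbb E,\eta)$ is isomorphic to each of its conjugates. Choose a finite Galois extension $L'/L$ over which the pair and all these isomorphisms are defined. The group $\widetilde G$ of semilinear automorphisms of the pair fits in an exact sequence
$$1\to\mu\to\widetilde G\to\operatorname{Gal}(L'/L)\to1,\qquad \mu=\operatorname{Aut}(\mathbb E,\eta).$$
Put $N=\#\mu$. By Lemma 2.1, $\mu$ acts on $\ell=\ell(\mathbb E)$ as the full group of $N$-th roots of unity. Thus $\operatorname{Gal}(L'/L)$ acts semilinearly on $\ell^{\otimes N}$, and by Hilbert's Theorem 90 it fixes some $b\ne0$.

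Enlarge $L'$ so that $b=y^{\otimes N}$ with $y\in\ell$. The group $\widetilde G$ permutes the $N$ solutions of this equation, and $\mu$ permutes them simply transitively. So the stabilizer of $y$ maps isomorphically onto $\operatorname{Gal}(L'/L)$. This is a descent datum, and it descends $\mathbb E$ to $L$ with $\eta$ stable under $G_L$. In suitable bases the Galois image then lies in $U$. Also $\operatorname{coker}t_0$ is a $D\otimes_FL$-module of dimension $d$, so $L$ splits $D$.

Conversely, $U$ contains the product of all but finitely many $\mathcal D_x^\times$. Modifying $\mathbb E$ at the remaining places puts the Galois image in $U$, and this gives a point of $X_U(L)$. ∎

### 2.5. Reduction

The next proof adapts Drinfeld's lattice argument [D2] and the properness proof of [LRS, §6]. We give it because we need it at every place, together with the Galois action.

**Proposition 2.3.** *Let $\mathbb E$ be defined over $K$. There is a totally and tamely ramified extension $L/K$ such that $\mathbb E_L$ extends to a $\mathcal D$-elliptic sheaf over $\mathcal O_L$. After base change to the integers of $LK^{\mathrm{ur}}$, the semilinear action of $G_K$ extends to this model.*

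*Proof.* Give the function field of $C_K$ the absolute value defined by the special fibre of $C_{\mathcal O_K}$. It satisfies $|\tau a|=|a|^q$. The supremum norm for a basis of $V$ satisfies $c^{-1}|y|^q\le|\tau y|\le c|y|^q$ for some $c$. Hence
$$\|y\|=\lim_{r\to\infty}|\tau^ry|^{1/q^r}$$
is an equivalent ultrametric norm, with $\|\tau y\|=\|y\|^q$. It is independent of the basis and compatible with extension of $K$. So it is preserved by $D^\times$ and by the Galois action.

Vectors whose norms lie in distinct classes modulo $|K^\times|$ are linearly independent. Thus finitely many classes occur. They form a set stable under $q$-th powers, so one of them has finite order $N$ prime to $p$. Take $L=K(\varpi_K^{1/N})$. The unit ball $M\subset V_L$ is a lattice stable under $D$ and $\tau$. It contains a vector of norm $1$, so $\tau$ is not nilpotent on $M/\varpi_LM$.

The bundle $(\mathcal E_i)_L$ and the lattice $M$ define a bundle outside finitely many closed points of the regular surface $C_{\mathcal O_L}$. It extends uniquely to the whole surface, and so do $j$, $t$ and the $\mathcal D$-action. Denote reductions by a bar. The maps $\bar j_i$ are injective, so $\operatorname{coker}j_i$ is flat over $\mathcal O_L$, hence free of rank $d$. If $\bar t$ is injective, then $\operatorname{coker}t_i$ is likewise flat. It is then killed by the ideal of the graph and free of rank $d$, and we have a $\mathcal D$-elliptic sheaf.

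Suppose $\bar t$ is not injective. By Morita equivalence, each map $\tau:\bar{\mathcal E}_i/\bar{\mathcal E}_{i-1}\to\bar{\mathcal E}_{i+1}/\bar{\mathcal E}_i$ is zero or bijective. If all were bijective, periodicity and Nakayama's lemma would make $\bar t$ an isomorphism near $\infty$. So $\tau\bar{\mathcal E}_i\subset\bar{\mathcal E}_i$ for some $i$. For large $r$, the bundle $\mathcal G=\tau^r\bar{\mathcal E}_i$ has rank strictly between $0$ and $d^2$, and ${}^\tau\mathcal G\to\mathcal G$ is injective. Both sides have the same degree, so this map is an isomorphism. This contradicts (2.2).

Since $\bar t$ is injective, $\|\cdot\|$ is the supremum norm for a basis of $M$, over any extension of $L$. The Galois action therefore preserves the model. ∎

The reduction $\bar{\mathbb E}$ is defined over $k$. The group $G_K$ acts semilinearly on $\bar{\mathbb E}_{\bar k}$, with $G_L$ acting through $\bar k$ and $I_K$ acting by automorphisms. For $x\ne v,\infty$, the $\tau$-invariants modulo powers of $\varpi_x$ form finite étale $\mathcal O_L$-schemes. Hence $T_x(\mathbb E)=T_x(\bar{\mathbb E})$, compatibly with $G_K$.

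### 2.6. Lifting

Let $L/F_v$ be a finite extension with residue field $k$, and let $\bar{\mathbb E}$ be a $\mathcal D$-elliptic sheaf over $k$. If $v\ne\infty$, the maps $j$ identify all the modules $\operatorname{coker}t_i$, and we put $H=\mathcal D_v$. If $v=\infty$, these modules form a periodic chain, and we let $H$ be the order from §2.2. In both cases we obtain an $H\otimes_{\mathcal O_v}k$-module $\operatorname{Cok}(\bar{\mathbb E})$.

The following deformation argument is that of [LRS, §4]; see also [Sp, §4.3].

**Proposition 2.4.** *Suppose $\operatorname{Cok}(\bar{\mathbb E})$ is the reduction of an $H\otimes_{\mathcal O_v}\mathcal O_L$-module $P$ which is free over $\mathcal O_L$. Then $\bar{\mathbb E}$ lifts to $\mathcal O_L$. Moreover:*

(a) *For $v\notin R\cup\{\infty\}$, the same holds for a chain $\bar{\mathbb E}^0\supset\dots\supset\bar{\mathbb E}^r=\bar{\mathbb E}^0(-v)$ and its periodic chain of cokernels.*

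(b) *Let $\Gamma\subset\operatorname{Aut}(L/F_v)$ have order prime to $p$ and act trivially on $k$. Suppose it acts compatibly on the object over $k$ and, semilinearly, on $P$. Then the lift can be chosen $\Gamma$-equivariant.*

*Proof.* Put $B=\mathcal O_L/\varpi_L^a$ and $B'=\mathcal O_L/\varpi_L^{a+1}$. Assume we have a lift $\mathbb E$ over $B$, with its cokernels identified with $P\otimes B$. The $q$-th power map of $B'$ factors through $B$. Pulling back along the resulting map $B\to B'$ gives bundles $\mathcal G_i$ on $C_{B'}$, and $\mathcal G_i={}^\tau\mathcal E_i'$ canonically for every lift $\mathcal E_i'$ of $\mathcal E_i$.

Regard the terms $P_i$ of $P$ as sheaves on the graph in $C_{\mathcal O_L}$, and put $P_i^*=\mathcal Ext^1(P_i,\mathcal O)$. This is again a free module on the graph, and its formation commutes with base change. Dualizing $t_i$ gives
$$0\to\mathcal E_{i+1}^\vee\to{}^\tau\mathcal E_i^\vee\to P_i^*\otimes B\to0 .$$

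The restrictions of the $\mathcal G_i^\vee$ to the graph form an $H\otimes B'$-module which is free over $B'$. Its reduction to $k$ is the reduction of an $H_k$-lattice, namely the completion of the ${}^\tau\bar{\mathcal E}_i^\vee$ at the closed point of the graph. That lattice is projective. By lifting idempotents and Nakayama's lemma, our module is projective too.

Hence the surjections above lift to surjections $\mathcal G_i^\vee\to P_i^*\otimes B'$ compatible with $\mathcal D$, $j$ and periodicity. Define $\mathcal E'_{i+1}$ as the dual of the kernel. It is a vector bundle lifting $\mathcal E_{i+1}$, and ${}^\tau\mathcal E'_i=\mathcal G_i\to\mathcal E'_{i+1}$ has cokernel $P_i\otimes B'$. The induced maps $j'$ are injective on the closed fibre, so they are injective with flat cokernels. This is a lift to $B'$. Induction and Grothendieck's existence theorem give a lift to $\mathcal O_L$.

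In (a), take for $H$ the order attached to chains of period $r$; the argument is unchanged. In (b), average the lifted surjections over $\Gamma$ at each step. ∎

## 3. Finite places

In this section $v\ne\infty$, and $U^v$ is an open subgroup of $\prod_{x\ne v,\infty}\mathcal D_x^\times$.

**Definition 3.1.** A *Weil pair* of degree $f$ at $v$ is a finite extension $E/F$ with an element $\pi\in E$, such that $h=d/[E:F]$ is an integer and (W1)–(W3) hold. If $E=F(\pi)$, we call $\pi$ a *Weil number*.

For a finite place $x\ne v$, (W3) says that the index of each $D\otimes_FE_w$ divides $h$. Equivalently, there is an embedding $\iota_x:E\otimes_FF_x\to D_x$ making $D_x$ a free module. It is unique up to conjugation, since modules over a central simple algebra are determined by their dimension.

A subset of $E$ is *conjugate into $U^v$* if some choice of $(\iota_x)_x$ maps it into $U^v$. For the full group this is automatic for $\pi$ together with roots of unity, since these generate a bounded subgroup of each $D_x^\times$.

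**Theorem 3.2.** *Let $U=\mathcal D_v^\times\times U^v$. Then $X_U(K)\ne\emptyset$ if and only if $m_v\mid ef$ and some Weil number of degree $f$ at $v$ is conjugate into $U^v$.*

**Remark 3.3.** By (W1), (W2) and the product formula,
$$\varpi_\infty^{\,n}\pi^{d\delta}\text{ is a unit above }\infty.\tag{3.1}$$
So the coefficients of the minimal polynomial of $\pi$ are elements of $A$ with bounded pole order. This leaves finitely many candidates.

**Remark 3.4.** Let $d=2$, $A=\mathbb F_q[T]$ and $\mathfrak p_v=(\wp)$ with $v\notin R$. For even $f$, $\wp^{f/2}$ is a Weil number. For odd $f$ we must have $h=1$, and (W3) fails at $v$ exactly when $v$ splits in $E$ and $\wp$ divides $\pi$. This recovers [P1, Thm. 3.1].

The proof begins with two lemmas in the style of the Honda–Tate theory of Drinfeld; cf. [LRS, §9] and [Y]. For $\pi\in E^\times$, put
$$\mathcal C=\big((E\otimes_{\mathbb F_q}k)[\tau]/(\tau^n-\pi)\big)\otimes_FD^{\mathrm{op}},\qquad \tau a=a^q\tau\quad(a\in k).$$
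This is a central simple $E$-algebra of degree $dn$. The formula for the invariants of a cyclic algebra gives
$$\operatorname{inv}_w\mathcal C=\frac{\deg x}{n}\operatorname{ord}_x\mathrm{Nr}_{E_w/F_x}(\pi)-[E_w:F_x]\operatorname{inv}_xD.\tag{3.2}$$
If (3.1) holds and $w\mid\infty$, this becomes
$$h\operatorname{inv}_w\mathcal C=-[E_w:F_\infty]/[E:F].\tag{3.3}$$

**Lemma 3.5.** *Let $\bar{\mathbb E}$ be a $\mathcal D$-elliptic sheaf over $k$ with generic fibre $V$, and let $\pi=\tau^n$. Let $E\supset F[\pi]$ be a commutative algebra of endomorphisms of $V$ commuting with $D$ and $\tau$. Then $(E,\pi)$ is a Weil pair. For $x\neq v,\infty$, the field $E$ acts on $T_x(\bar{\mathbb E})\otimes F_x$ through an embedding $\iota_x$, and the Frobenius of $k$ acts as $\pi^{-1}$.*

*Proof.* By Lemma 2.1, $E$ is a field. The space $V$ is a $\mathcal C$-module of $E$-dimension $dnh$. Hence $h$ is an integer divisible by the index of $\mathcal C$.

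The element $\pi$ preserves the $A$-lattice $H^0((C-\infty)_k,\bar{\mathcal E}_0)$. Its cokernel there is supported at $v$ and has $k$-dimension $dn$, hence length $dnf$. The determinant of $\pi$ over $F$ is $\mathrm{Nr}_{E/F}(\pi)^{dnh}$. This gives (W1), and then (3.2) gives (W3).

Along $\infty$, $\tau$ maps the completion of $\bar{\mathcal E}_i$ onto that of $\bar{\mathcal E}_{i+1}$. So (3.1) holds, and (3.3) forces (W2).

The module $V$ is free over $E\otimes k$, since $\tau$ permutes the factors of this algebra transitively. Hence $T_x\otimes F_x$ is free over $E\otimes_F F_x$. Finally, $\tau^n=\pi\otimes\mathrm{Frob}_k$ on $V\otimes_k\bar k$. ∎

Conversely, let $(E,\pi)$ be a Weil pair. By (3.2) and (3.3), $h$ kills every invariant of $\mathcal C$, so the index of $\mathcal C$ divides $h$. Thus there is a unique $\mathcal C$-module $V$ of $E$-dimension $dnh$. It has dimension $d^2$ over $F\otimes k$.

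Let $z\in C_k$ be the point over $v$ given by $\mathbb F_v\subset k$, and let $V_z$ be the completion of $V$ at $z$. Then
$$V\otimes_FF_v=\bigoplus_{0\le a<\deg v}\tau^aV_z .$$
So $V_z$ is free of rank $dfh$ over $E\otimes_FF_v$. The operator $\varphi=\tau^{\deg v}$ acts on it, and $\varphi^f=\pi$. By (W1), the $F_v$-determinant of $\pi$ on $V_z$ has valuation $df^2$. Therefore every $\varphi$-stable $k[[\varpi_v]]$-lattice $M\subset V_z$ satisfies
$$\dim_kM/\varphi M=d.\tag{3.4}$$

**Lemma 3.6.** *Let $M\subset V_z$ be a $\mathcal D_v$-stable lattice with $\varpi_vM\subset\varphi M\subset M$, and let $\zeta\in E$ be a root of unity preserving $M$. There is a $\mathcal D$-elliptic sheaf over $k$, stable under $\zeta$, with generic fibre $V$, completion $M$ at $z$, and cokernel $M/\varphi M$. Away from $v$ it can be chosen independently of $M$.*

*Proof.* Start from a vector bundle with generic fibre $V$, stable under $\mathcal D$ and $\zeta$. The map $\tau$ is bijective on its completions at all but finitely many places. We change the completions at the remaining places, at $\infty$ and at $v$.

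At a finite place $x\ne v$, the element $\pi$ is a unit. So $\mathcal D_x$, $k$, $\zeta$ and $\tau^{\pm1}$ generate a finite $\mathcal O_x$-algebra. Take a lattice stable under it.

At $\infty$, (3.1) shows that $\mathcal D_\infty$, $k$, $\zeta$, $\tau^{-1}$ and $(\varpi_\infty\tau^{d\delta})^{\pm1}$ generate a finite $\mathcal O_\infty$-algebra. Take a stable lattice $\Lambda$, and use $\tau^i\Lambda$ for $\mathcal E_i$. These lattices increase, and $\tau^{d\delta}\Lambda=\varpi_\infty^{-1}\Lambda$. Their successive quotients have equal dimension, which must be $d$.

At $v$, take $\bigoplus_{0\le a<\deg v}\tau^aM$. ∎

Write $V_z=\bigoplus_{w\mid v}V_w=V^{\mathrm{et}}\oplus V^{\mathrm c}$, where $V^{\mathrm{et}}$ collects the $w$ with $\operatorname{ord}_w\pi=0$.

*Proof of Theorem 3.2.* Suppose $X_U(K)\neq\emptyset$. By Theorem 2.2, $K$ splits $D$, which means that $m_v\mid ef$, and there is a sheaf over $K$ with Galois image in $U$. Apply Proposition 2.3 and Lemma 3.5. The resulting Weil number acts on all $T_x$, $x\ne v,\infty$, as a single element of $G_K$. So it is conjugate into $U^v$.

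Conversely, suppose $m_v\mid ef$, and let $\pi$ be a Weil number conjugate into $U^v$. Put $E=F(\pi)$ and $H=\mathcal D_v$, and fix a primitive idempotent $\varepsilon\in H_k$. Each $V_w$ has $E_w$-dimension $dfh$ and is a module over
$$\mathcal A_w=\big((E_w\otimes_{\mathbb F_v}k)[\varphi]/(\varphi^f-\pi)\big)\otimes_{F_v}D_v^{\mathrm{op}},$$
a central simple $E_w$-algebra of degree $df$. This algebra is a free module over $(D_v\otimes_{\mathbb F_v}k)^{\mathrm{op}}$, which is simple of degree $d$. Hence
$$\dim_{E_w}\mathcal A_w\varepsilon\ \ge\ (df)^2/d\ \ge\ dfh,$$
where the last inequality holds because $h\mid f$ by (W1).

So $V_w$ is a quotient of $\mathcal A_w\varepsilon$. Thus $V^{\mathrm c}$ is generated over $\prod_w\mathcal A_w$ by one vector $y$ with $y\varepsilon=y$. Put
$$M^{\mathrm c}=\sum_{a\ge0}\varphi^a(yH_k).$$
This module is stable under $H_k$ and $\varphi$. It is finitely generated because $\pi$ is integral, and it spans $V^{\mathrm c}$ because $E\otimes_FF_v=F_v[\varphi^f]$. Choose a lattice $M^{\mathrm{et}}\subset V^{\mathrm{et}}$ stable under $H_k$ and $\varphi^{\pm1}$, and let $M=M^{\mathrm{et}}\oplus M^{\mathrm c}$. Then $M/\varphi M$ is generated by $y$. By (3.4), it is a $d$-dimensional quotient of $\varepsilon H_k$.

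Since $K$ splits $D$, the space $K^d$ is a simple right module over $D_v\otimes_{F_v}K$. Choose a non-zero $y'\in K^d$ with $y'\varepsilon=y'$, and put
$$P=y'\,(H\otimes_{\mathcal O_v}\mathcal O_K).$$
This is free of rank $d$ over $\mathcal O_K$. So $P/\varpi_KP$ is also a $d$-dimensional quotient of $\varepsilon H_k$. The submodules of $\varepsilon H_k$ are totally ordered, and therefore
$$M/\varphi M\cong P/\varpi_KP .$$

In particular $\varpi_vM\subset\varphi M$. Lemma 3.6 gives a sheaf over $k$, and Proposition 2.4 lifts it to $\mathcal O_K$. Away from $v$, the Galois image of the lift is topologically generated by $\pi$. Theorem 2.2 now gives $X_U(K)\ne\emptyset$. ∎

## 4. Finite places dividing the level

Let $v\notin R\cup\{\infty\}$, and write $d=d_1+\dots+d_r$ with $d_i>0$. Let $U_v\subset\mathrm{GL}_d(\mathcal O_v)$ be the stabilizer of a descending chain of lattices from $\mathcal O_v^d$ to $\varpi_v\mathcal O_v^d$ whose successive quotients have dimensions $d_1,\dots,d_r$. Put $U=U_v\times U^v$. For Shimura curves, such levels are studied in [St].

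Let $(E,\pi)$ be a Weil pair and $\zeta\in E$ a root of unity. For $w\mid v$ with $\operatorname{ord}_w\pi=0$, let $\lambda_w$ be the degree over $\mathbb F_v$ of the field generated by the residues of $\pi$ and $\zeta$ at $w$. Let $\mathcal L$ be the list to which each such $w$ contributes $h[E_w:F_v]/\lambda_w$ copies of $\lambda_w$.

**Theorem 4.1.** *$X_U(K)\neq\emptyset$ if and only if there exist*

- *a Weil pair $(E,\pi)$ of degree $f$ at $v$ with $E=F(\pi,\zeta)$, where $\zeta$ is a root of unity of some order $N$ and $\{\pi,\zeta\}$ is conjugate into $U^v$,*
- *integers $c_1,\dots,c_r\ge0$, and numbers $a_0\le a_1\le\dots\le a_r=a_0+e$ in $\frac1N\mathbb Z$,*

*such that:*

1. *$\mathcal L$ can be partitioned into $r$ lists, possibly empty, with sums $d_i-c_i$;*
2. *$a_i\equiv q_v^{c_i}a_{i-1}\pmod{\mathbb Z}$, and $a_i>a_{i-1}$ exactly when $c_i>0$.*

**Remark 4.2.** For $\zeta=1$, condition (2) can be met exactly when at most $e$ of the $c_i$ are non-zero. Other values of $\zeta$ account for sheaves which acquire good reduction only over a ramified extension.

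Put $W=V_z\varepsilon_v=W^{\mathrm{et}}\oplus W^{\mathrm c}$. The two projections lie in $\mathcal O_v[\pi]$, so every $\varphi$-stable lattice $M\subset W$ splits as $M^{\mathrm{et}}\oplus M^{\mathrm c}$.

**Lemma 4.3.** *Consider chains $M_0\supset\dots\supset M_r=\varpi_vM_0$ of lattices in $W$, stable under $\varphi$ and $\zeta$, with $\dim_kM_{i-1}/M_i=d_i$. Put $c_i=\dim_kM^{\mathrm c}_{i-1}/M_i^{\mathrm c}$ and $Q_i=M_i/\varphi M_i$.*

(a) *A sequence $(c_i)$ of non-negative integers arises in this way if and only if it satisfies condition (1).*

(b) *Each $Q_i$ is a line, and $Q_i\to Q_{i-1}$ is zero exactly when $c_i>0$. If $\zeta$ acts on $Q_i$ by $\chi_i\in k$, then $\chi_i=\chi_{i-1}^{q_v^{c_i}}$.*

*Proof.* Let $M^{\mathrm c}\subset W^{\mathrm c}$ be a $\varphi$-stable lattice. By (3.4), $M^{\mathrm c}/\varphi M^{\mathrm c}$ is a line. Let $M'$ be another such lattice, and take $a$ maximal with $M'\subset\varphi^aM^{\mathrm c}$. Then $M'+\varphi^{a+1}M^{\mathrm c}=\varphi^aM^{\mathrm c}$. Since $\varphi$ is topologically nilpotent on $W^{\mathrm c}$, iteration gives $M'=\varphi^aM^{\mathrm c}$.

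So the $\varphi$-stable lattices in $W^{\mathrm c}$ are the $\varphi^aM^{\mathrm c}$, and $\zeta$, having finite order, preserves each of them. In particular $M_i^{\mathrm c}=\varphi^{c_i}M_{i-1}^{\mathrm c}$. As $\varphi$ is $q_v$-semilinear and commutes with $\zeta$, this proves (b).

By Lang's theorem, the lattices in $W^{\mathrm{et}}$ stable under $\varphi$ and $\zeta$ correspond to the $\mathcal O_v[\pi,\zeta]$-lattices in
$$(W^{\mathrm{et}}\,\widehat\otimes_k\,\bar k)^{\varphi}\cong\bigoplus_{w\mid v,\ \operatorname{ord}_w\pi=0}E_w^h .$$
The composition factors of such a lattice modulo $\varpi_v$ have the dimensions listed in $\mathcal L$. They can be taken in any order, because $\mathcal O_v[\pi,\zeta]$ is commutative. Also, (1) forces $\sum c_i=\dim W^{\mathrm c}$, so that $\varphi^{\sum c_i}M^{\mathrm c}=\varpi_vM^{\mathrm c}$. This proves (a). ∎

*Proof of Theorem 4.1.* Suppose $X_U(K)\neq\emptyset$. By Theorem 2.2 there is a sheaf $\mathbb E$ over $K$ with Galois image in $U$. The stable chain in $T_v(\mathbb E)$ gives modifications $\mathbb E=\mathbb E^0\supset\dots\supset\mathbb E^r=\mathbb E(-v)$.

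These have the same generic fibre, so the proof of Proposition 2.3 extends them over $\mathcal O_L$ by the same unit ball. The inclusions thus stay injective on the special fibre and have flat cokernels. Completing the reductions at $z$ and applying $\varepsilon_v$ gives lattices $M_i$ with $\dim_k M_{i-1}/M_i=d_i$. By Lemma 2.1, $I_K$ acts on $\bar{\mathbb E}_{\bar k}$ through a cyclic group $\langle\zeta\rangle$, of order $N$ say. This action preserves the chain.

We claim that $\zeta$ is defined over $k$. Conjugation by $G_K$ acts on the field $\kappa=\mathbb F_q[\zeta]$. Suppose some $g$ acts on it by an automorphism $a\mapsto a^{q^b}$ of prime order $l$. By (2.1), there is a finite place $x\ne v$ with $l\nmid d/m_x$. The quotient of $\mathcal D_x$ by its radical is a matrix algebra of size $d/m_x$ over a finite field. The field $\kappa$ embeds in it, and $\rho_x(g)$ conjugates $\zeta$ to $\zeta^{q^b}$. So the $d/m_x$ eigenvalues of $\zeta$, counted with multiplicity, fall into orbits of size $l$. This contradiction proves the claim.

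By Lemma 3.5, $(F(\pi,\zeta),\pi)$ is a Weil pair, and $\{\pi,\zeta\}$ is conjugate into $U^v$. Lemma 4.3(a) gives (1).

Identify the $K$-line $(\operatorname{coker}t_0)\varepsilon_v$ of $\mathbb E$ with $K$. The corresponding module for the model of $\mathbb E^i$ is a fractional ideal of $L$. Let $a_i$ be the value of $\operatorname{ord}_K$ on a generator. Then $a_0\le\dots\le a_r=a_0+e$. This ideal reduces to $Q_i$, so $Q_i\to Q_{i-1}$ is zero exactly when $a_i>a_{i-1}$, and $I_K$ acts on $Q_i$ by $\theta_{a_i}$. Hence $Na_i\in\mathbb Z$, and Lemma 4.3(b) gives (2).

Conversely, suppose the data are given. Lemmas 4.3 and 3.6 produce a chain $\bar{\mathbb E}^0\supset\dots\supset\bar{\mathbb E}^r$ over $k$ with an action of $\zeta$. The field $\mathbb F_q[\zeta]$ acts faithfully on the line $Q_0$, so $k$ contains the $N$-th roots of unity. Thus $L=K(\varpi_K^{1/N})$ is Galois over $K$, with cyclic group $\Gamma$.

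Let $\Gamma$ act on the chain through the homomorphism $\Gamma\to\langle\zeta\rangle$ which induces $\theta_{a_0}$ on $Q_0$. By (2) and Lemma 4.3(b), it induces $\theta_{a_i}$ on $Q_i$. The ideals $\{y\in L:\operatorname{ord}_Ky\ge a_i\}$ reduce to a periodic chain of lines with the same characters and the same zero arrows as $(Q_i)$. So the two chains are equivariantly isomorphic.

By Morita equivalence and Proposition 2.4, the chain of sheaves lifts equivariantly to $\mathcal O_L$. Its generic fibre descends to $K$. The group $G_K$ preserves a lattice chain of type $(d_i)$ at $v$, and away from $v$ it acts through the closed group generated by $\pi$ and $\zeta$. Theorem 2.2 completes the proof. ∎

## 5. The place at infinity

Let $v=\infty$, and let $U$ be any open subgroup of $\prod_{x\neq\infty}\mathcal D_x^\times$. Consider the roots of unity $\zeta\in D$ which are conjugate in $\prod_{x\ne\infty}D_x^\times$ to an element of $U$. Let $s(U)$ be the largest of their degrees $[\mathbb F_q(\zeta):\mathbb F_q]$.

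**Theorem 5.1.** *$X_U(K)\ne\emptyset$ if and only if $[K:F_\infty]\ge d/s(U)$.*

**Remark 5.2.** The field $\mathbb F_{q^s}F$ embeds in $D$ exactly when $s\mid d$ and $d/s$ kills the Brauer class of $D\otimes_F\mathbb F_{q^s}F$. Its local degree at $x$ is $s/\gcd(s,\deg x)$. So for the full group, $s(U)$ is the number $s$ of the Main Theorem. For $d=2$ it equals $2$ exactly when all places of $R$ have odd degree, which recovers [P1, Thm. 5.10].

For a $\mathcal D$-elliptic sheaf over $k$ or $\bar k$, let $\Lambda_i$ be obtained by completing $\mathcal E_i$ along $\infty$ and applying $\varepsilon_\infty$. Both $\Lambda_{i+1}/\Lambda_i$ and $Q_i=\Lambda_{i+1}/\tau\Lambda_i$ are lines. As in [BS], call $i$ *critical* if $\tau\Lambda_i=\Lambda_i$. Equivalently, $Q_{i-1}\to Q_i$ is zero. If $i$ is not critical, then
$$\Lambda_{i+1}=\Lambda_i+\tau\Lambda_i.\tag{5.1}$$

*Proof of Theorem 5.1.* Suppose $X_U(K)\ne\emptyset$. Take $\mathbb E$ over $K$ with Galois image in $U$, and its model over $\mathcal O_L$ from Proposition 2.3. We consider the reduction over $\bar k$.

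The modules $(\operatorname{coker}t_i)\varepsilon_\infty$ of the model are lattices in the base change of one $K$-line. Identifying this line with $K$, they become fractional ideals of $L$, with generators of valuation $a_i$. We have $a_i\le a_{i-1}$ and $a_{i+d\delta}=a_i-e$. The inequality is strict exactly when $i$ is critical, so a critical index $i_0$ exists. Moreover, $I_K$ acts on $Q_i$ by $\theta_{a_i}$.

The map $t$ gives an isomorphism ${}^\tau\bar{\mathcal E}_{i_0}\cong\bar{\mathcal E}_{i_0}$. By [D1, Prop. 1.1], base change is an equivalence from coherent sheaves on $C$ to coherent sheaves on $C_{\bar k}$ with such an isomorphism. Hence $\bar{\mathcal E}_{i_0}=\mathcal F\otimes\bar k$, where $\mathcal F$ is a right $\mathcal D$-module with generic fibre $D$.

An element $g\in G_K$ acts as $\rho(g)\otimes g$, with $\rho(g)\in\operatorname{End}_{\mathcal D}(\mathcal F)$. This ring is a finite subring of $D$, hence a field. So $\rho(G_K)$ is cyclic, generated by some $\zeta$. The module $T_x(\mathbb E)$ is the completion of $\mathcal F$ at $x$, so $\zeta$ is conjugate to an element of $U$. Let $\kappa=\mathbb F_q[\zeta]$ and $\kappa_0=\mathbb F_q[\rho(I_K)]$ have degrees $s$ and $s_0$. Then $s\le s(U)$.

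The field $\kappa_0$ acts on each line $Q_i$ through one of its $s_0$ embeddings in $\bar k$. So there are at most $s_0$ distinct characters $\theta_{a_i}$, and the $a_i$ lie in at most $s_0$ classes modulo $\mathbb Z$. It follows that a period contains at most $s_0e$ critical indices.

Let $i<i'$ be consecutive critical indices, and put $Y=\Lambda_{i'}/\Lambda_i$. A Frobenius element $g\in G_K$ acts as $\rho(g)\tau^n$. Hence $\tau$ and $\kappa=\kappa_0[\rho(g)]$ act on $Y$. Let $y$ span the $G_K$-stable line $\Lambda_{i+1}/\Lambda_i$, and put $Y'=(\kappa\otimes\bar k)y$.

Since $y$ is an eigenvector for $\kappa_0$, we have $\dim Y'\le s/s_0$. Since $\tau^ny=\rho(g)^{-1}gy$, the space $Y'$ is stable under $\tau^n$. By (5.1), the vectors $\tau^ay$ span $Y$. Therefore $Y=Y'+\tau Y'+\dots+\tau^{n-1}Y'$, and $i'-i\le ns/s_0$. Summing over a period gives
$$d\delta\le s_0e\cdot ns/s_0=ef\delta s .$$
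This proves that the condition is necessary.

Conversely, choose $\zeta\in D$ of degree $s=s(U)$ as in the definition, and suppose $d\le efs$. Put $\kappa=\mathbb F_q[\zeta]$ and $\mathcal F=\kappa\mathcal D$. Descend $\mathcal F\otimes\bar k$ to a bundle $\mathcal E_0$ on $C_k$ by letting Frobenius act as $\zeta\otimes\mathrm{Frob}_k$. On $\mathcal E_0$ the map $\tau$ is bijective, and $\tau^n=\zeta^{-1}$. Define $\Lambda_0$ as above, and put $Y=\varpi_\infty^{-1}\Lambda_0/\Lambda_0$.

Since $D$ is a vector space over $\kappa F$, the module $(\mathcal F/\varpi_\infty\mathcal F)\varepsilon_\infty$ at $\infty$ is free of rank $d/s$ over $Z=\kappa\otimes_{\mathbb F_q}\mathbb F_\infty$. Split it into $u\le e$ non-zero free summands, of ranks $b_\nu\le f$. This gives a $\tau$-stable decomposition $Y=Y_1\oplus\dots\oplus Y_u$.

Let $Y_{\nu,z}\subset Y_\nu$ be the part on which $\mathbb F_\infty$ acts through its inclusion in $k$. Then $Y_\nu=\bigoplus_{0\le a<\delta}\tau^aY_{\nu,z}$. With $\varphi=\tau^\delta$, the space $Y_{\nu,z}$ is a module over
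$$(\kappa\otimes_{\mathbb F_q}k)[\varphi]/(\varphi^f-\zeta^{-1}),$$
which is a product of central simple algebras of degree $f$ over the factors of $Z$. Since $Y_{\nu,z}$ is free of rank $fb_\nu\le f^2$ over $Z$, it is generated over this algebra by one vector $y_\nu$. As $\kappa=\mathbb F_q[\tau^n]$, the first $\dim_kY_\nu$ of the vectors $y_\nu,\tau y_\nu,\tau^2y_\nu,\dots$ form a basis of $Y_\nu$.

Concatenate these bases. They consist of eigenvectors for $\mathbb F_\infty$, so the associated flag in $Y$ defines lattices
$$\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_{d\delta}=\varpi_\infty^{-1}\Lambda_0 .$$
Extend this chain periodically. Then $\tau\Lambda_i\subset\Lambda_{i+1}$, and a period contains exactly $u$ critical indices. For critical $i$ in $[0,d\delta)$, the line $Q_i$ is spanned by some $y_\nu$. For non-critical $i$ we have $Q_i\cong Q_{i-1}$. So every $Q_i$ is supported on the graph of $\operatorname{Spec}k\to C$. By Morita equivalence, the $\Lambda_i$ define modifications $\mathcal E_i$ of $\mathcal E_0$ which form a $\mathcal D$-elliptic sheaf over $k$.

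Since $u\le e$, there are integers $a_i\le a_{i-1}$ with $a_{i+d\delta}=a_i-e$, the inequality being strict exactly at the critical indices. The periodic chain $(\varpi_K^{a_i}\mathcal O_K)$ lifts $(Q_i)$. By Proposition 2.4, the sheaf lifts to $\mathcal O_K$. The Galois image of the lift is $\langle\zeta\rangle$, so Theorem 2.2 gives $X_U(K)\ne\emptyset$. ∎

Theorems 3.2 and 5.1, with Remark 5.2, prove the Main Theorem.

## 6. Explicit criteria and an example

Let $A=\mathbb F_q[T]$. Write $\wp_x$ for the monic generator of $\mathfrak p_x$, and put $\mathfrak r=\prod_{x\in R}\wp_x$. The first corollary covers all cases with $v\in R$ when $d$ is prime. For $d=2$ it is [P1, Thm. 4.1].

**Corollary 6.1.** *Suppose $m_v=d$.*

1. *If $d\mid f$, then $X^{\mathcal D}(K)\ne\emptyset$.*
2. *If $\gcd(d,f)=1$ and $d\mid e$, then $X^{\mathcal D}(K)\neq\emptyset$ if and only if, for some $c\in\mathbb F_q^\times$, the field $F(\sqrt[d]{c\wp_v})$ splits $D$ and has only one place over $\infty$.*
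3. *If $d\nmid ef$, then $X^{\mathcal D}(K)=\emptyset$.*

*Proof.* For (1), take $\pi=\wp_v^{f/d}$. Part (3) is immediate from Theorem 3.2.

In (2), a Weil number has $h=1$, since $h$ divides both $d$ and $f$. The two sides of (W3) then have coprime denominators, so both vanish modulo $\mathbb Z$. Thus $E$ splits $D$, and has only one place over $v$. Hence $\pi^d/\wp_v^f$ is a unit at every finite place, and by (W2) it is a constant of $E$. It follows that $v$ is totally ramified in $E$, so this constant lies in $\mathbb F_q$. If $af+bd=1$, then $\alpha=\pi^a\wp_v^b$ satisfies $\alpha^d=c\wp_v$ with $c\in\mathbb F_q^\times$, and generates $E$. Conversely, if $\alpha=\sqrt[d]{c\wp_v}$ generates a field as in the statement, then $\alpha^f$ is a Weil number. ∎

**Corollary 6.2.**

1. *If $v\notin R\cup\{\infty\}$ and $\deg v\ge d\deg\mathfrak r$, then $X^{\mathcal D}(F_v)\neq\emptyset$.*
2. *For every place $v$, the greatest common divisor of the degrees $[K:F_v]$ with $X^{\mathcal D}(K)\ne\emptyset$ is $m_v$.*

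*Proof.* Over a field with $Q$ elements, there is a monic irreducible polynomial of any degree $g$ with any prescribed non-zero constant term. Indeed, in the extension of degree $g$, the $1+Q+\dots+Q^{g-1}$ elements of a given norm outnumber the non-zero elements of the proper subfields.

For finite $v$, consider
$$\Phi=X^d+b_1X^{d-1}+\dots+b_d\in A[X],\qquad b_d=\wp_v^f,\quad \deg b_i\le in/d .$$
Put $g=\gcd(d,n)$, and let $\beta_i$ be the coefficient of $T^{in/g}$ in $b_{id/g}$. Choose the $\beta_i$ so that $Y^g+\beta_1Y^{g-1}+\dots+\beta_g$ is irreducible. A root $\pi$ of $\Phi$ then generates over $F_\infty$ an extension with ramification index divisible by $d/g$ and residue degree divisible by $g$. So (W1) and (W2) hold with $h=1$.

For $i<d$, the terms of $b_i$ of degree less than $in/d$ are still free. If $n\ge d\deg\mathfrak r$, the Chinese Remainder Theorem lets us make $\Phi$ irreducible modulo $\wp_x$ for all $x\in R-\{v\}$. Then (W3) holds away from $v$. For $f=1$ and $v\notin R$ it is automatic at $v$, which proves (1).

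In (2), $m=m_v$ divides all the degrees by Theorem 2.2. The cases $v=\infty$ and $m=d$ follow from Theorem 5.1 and Corollary 6.1. Otherwise take $f$ large and prime to $d$, and impose two more conditions:

- $X^{d-m}+b_1X^{d-m-1}+\dots+b_{d-m}$ is irreducible modulo $\wp_v$, with non-zero constant term;
- $\operatorname{ord}_vb_{d-m+i}\ge if/m$ for $0<i<m$.

There is room for these congruences, because $i/m<(d-m+i)/d$. Now $F(\pi)$ has two places over $v$, of local degrees $d-m$ and $m$, at which the norm of $\pi$ has valuations $0$ and $f$. So (W3) holds at $v$. Taking $e=m$, we get points over extensions of degree $mf$ for all large $f$ prime to $d$. These degrees have greatest common divisor $m$. ∎

**Example 6.3.** Let $q=3$, $d=6$, $\wp=\wp_v=T^2+1$ and $\wp_x=T-1$. Let $R=\{v,x\}$, with $\operatorname{inv}_vD=1/6$ and $\operatorname{inv}_xD=-1/6$. If $K/F_v$ has $f=3$ and even $e$, then
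$$X^{\mathcal D}(K)=\emptyset,\qquad X^{\mathcal D^{\mathrm{op}}}(K)\ne\emptyset .$$

Suppose $\pi$ is a Weil number for $D$. For $w\mid v$, compare the positive numbers $h[E_w:F_v]/6$ with the non-negative numbers $\frac h3\operatorname{ord}_v\mathrm{Nr}_{E_w/F_v}(\pi)$. They are congruent modulo $\mathbb Z$, and both families have sum $1$, so they are equal. Hence $\pi^2/\wp$ is a unit at all finite places, and so it is a constant.

If this constant has degree $s$ over $\mathbb F_3$, then $[E:F]=2s$, so $s\in\{1,3\}$. As $s$ is odd, $E=\mathbb F_{3^s}F(\sqrt{\pm\wp})$. With the plus sign $\infty$ splits, contradicting (W2). With the minus sign $x$ splits in $F(\sqrt{-\wp})$, so $h[E_w:F_x]$ is odd for $w\mid x$, contradicting (W3).

For $D^{\mathrm{op}}$, let $\pi$ be a root of
$$X^6+\wp X^2+(T-1)\wp^2X-\wp^3 .$$
The residual polynomial at $\infty$ is $Y^6+Y-1$, and the reduction at $x$ is $X^6-X^2+1$. Both are irreducible over $\mathbb F_3$. This gives (W1), (W2), and (W3) away from $v$.

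At $v$, four roots have valuation $1/4$ and two have valuation $1$. The residual polynomial of the last two is $Y^2+(T-1)Y-1$, whose discriminant $T+1$ is not a square in $\mathbb F_v$. So there are two places over $v$, of local degrees $4$ and $2$. There (W3) reads $-4/6\equiv1/3$ and $-2/6\equiv2/3$, and both congruences hold. Thus $\pi$ is a Weil number for $D^{\mathrm{op}}$.

## References

[AHKP] K. Arai, S. Hattori, S. Kondo, M. Papikian, *$\mathscr D$-elliptic sheaves and the Hasse principle*, arXiv:2409.19268.

[AKP] K. Arai, S. Kondo, M. Papikian, *Drinfeld–Stuhler modules and the Hasse principle*, arXiv:1908.08678.

[BS] A. Blum, U. Stuhler, *Drinfeld modules and elliptic sheaves*, in Lecture Notes in Math. 1649, Springer, 1997.

[D1] V. Drinfeld, *Varieties of modules of $F$-sheaves*, Funct. Anal. Appl. 21 (1987).

[D2] V. Drinfeld, *Cohomology of compactified moduli varieties of $F$-sheaves of rank 2*, Zap. Nauchn. Sem. LOMI 162 (1987).

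[H] T. Hausberger, *Uniformisation des variétés de Laumon–Rapoport–Stuhler et conjecture de Drinfeld–Carayol*, Ann. Inst. Fourier 55 (2005).

[JL] B. Jordan, R. Livné, *Local Diophantine properties of Shimura curves*, Math. Ann. 270 (1985).

[JLV] B. Jordan, R. Livné, Y. Varshavsky, *Local points of twisted Mumford quotients and Shimura curves*, Math. Ann. 327 (2003).

[LRS] G. Laumon, M. Rapoport, U. Stuhler, *$\mathscr D$-elliptic sheaves and the Langlands correspondence*, Invent. Math. 113 (1993).

[P1] M. Papikian, *Local diophantine properties of modular curves of $\mathcal D$-elliptic sheaves*, J. reine angew. Math. 664 (2012); arXiv:1006.3237.

[P2] M. Papikian, *Drinfeld–Stuhler modules*, Res. Math. Sci. 5 (2018); arXiv:1701.00738.

[Re] I. Reiner, *Maximal orders*, Academic Press, 1975.

[Sp] M. Spieß, *Twists of Drinfeld–Stuhler modular varieties*, Doc. Math., Extra Volume Suslin (2010); arXiv:math/0701566.

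[St] J. Stankewicz, *Twists of Shimura curves*, Canad. J. Math. 66 (2014); arXiv:1208.3594.

[Y] J.-K. Yu, *Isogenies of Drinfeld modules over finite fields*, J. Number Theory 54 (1995).
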